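\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rmk}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddt}[1]{\frac{\mathrm{d}#1}{\mathrm{d}t}}

\begin{document}
\title{Sharp bounds on Lyapunov exponents and attractor dimension without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parker \& Goluskin (arXiv:2510.14870) gave four optimization problems that bound sums of Lyapunov exponents and Lyapunov dimension in ordinary differential equations, and they proved three to be sharp on compact state spaces. We remove the compactness assumption. With smooth auxiliary functions, the three problems are sharp whenever compact sets have bounded forward orbits, but not whenever individual trajectories are bounded. With polynomial auxiliary functions and sum-of-squares constraints, the two sphere projection hierarchies converge to the exact values whenever dissipativity has a sum-of-squares certificate. This covers the Lorenz system on all of $\R^3$ and the Duffing oscillator. The same holds for time averages of all polynomials, and for that statement the hypothesis is necessary, up to redundant inequalities in the description of the domain. For exponentially dissipative systems, the shifted spectrum hierarchy either converges to the exact value or gives no bound at any degree, and the Lorenz system falls in the second case. The fourth problem, whose sharpness was left open, is shown not to be sharp, and a sharp replacement is given. Lastly, we show that convergence can be arbitrarily slow, even for a cubic system on a torus.
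\end{abstract}

\section{Introduction}

Sums of Lyapunov exponents (LEs) measure how quickly a flow expands infinitesimal volumes, and their maxima over all trajectories control the dimension of a global attractor \cite{KR}. Computing trajectories can only estimate such maxima from below. Parker and Goluskin \cite{PG}, extending work of Oeri and Goluskin \cite{OG} on the leading LE, showed how to estimate them from above by optimizing over auxiliary functions. This paper concerns when those upper bounds are sharp.

The underlying method applies to an ordinary differential equation (ODE)
\begin{equation}
\ddt{}X(t)=F(X(t))
\label{eq:ODE}
\end{equation}
on a closed, forward-invariant set $\Omega$ in which every trajectory is bounded for $t\ge0$. Write $\phi^t$ for the flow and $LV=F\cdot DV$ for the Lie derivative of a function $V$. For continuous $\Phi$, let
\[
\overline\Phi(X)=\limsup_{T\to\infty}\frac1T\int_0^T\Phi(\phi^tX)\,\dd t,\qquad \Phi^*=\sup_{X\in\Omega}\overline\Phi(X).
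\]
Because $LV$ averages to zero on bounded trajectories,
\begin{equation}
\Phi^*\le\inf_{V\in C^1}\,\sup_{X\in\Omega}\,[\Phi+LV].
\label{eq:weak}
\end{equation}
For polynomial data, taking $V$ of fixed degree and certifying the inequality $\Phi+LV\le B$ by sums of squares (SOS) gives a semidefinite program. The ``sphere projection'' approach of \cite{PG} applies this method to the dynamics of tangent directions. Their ``shifted spectrum'' approach instead seeks a Lyapunov function for exponentially rescaled tangent vectors. Each approach has one formulation for LE sums and another for Lyapunov dimension.

The existing sharpness results rest on compactness. For compact $\Omega$, equality holds in \eqref{eq:weak} \cite{TGD,Bochi}, and the SOS bounds converge to $\Phi^*$ if the description of $\Omega$ is Archimedean \cite{Lakshmi,KHM}. Rosa and Temam \cite{RT} treat dissipative systems, with the pointwise inequality imposed on a compact attracting set. Propositions 2.6, 2.8, 2.11 and 2.16--2.18 of \cite{PG} give sharpness of three formulations for $C^2$ or polynomial ODEs on compact sets, with a slack parameter $\varepsilon>0$ in the case of dimension. Sharpness of the shifted spectrum formulation for dimension is left open there. Related variational descriptions of LEs by adapted metrics appear in \cite{Bochi,Anikushin}.

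Many computations fall outside this theory. Averages in the Lorenz system have been bounded using SOS constraints on all of $\R^3$ \cite{Goluskin18}, and the Duffing example of \cite{PG} is posed on $\R^2$ times a circle. One can force convergence by restricting to a compact absorbing set, but this changes the semidefinite programs. To our knowledge, no convergence theorem has been available for the unrestricted programs.

Our main result, Proposition~\ref{prop:sos}, is such a theorem. It replaces the Archimedean property by an SOS certificate of dissipativity, and it shows this hypothesis to be necessary in the same sense that the Archimedean property is necessary on compact sets, namely after adding redundant inequalities. Proposition~\ref{prop:sosLE} gives the consequences for LE sums and dimension, with no slack parameter, and Proposition~\ref{prop:dichotomy} gives the counterpart for the shifted spectrum approach. These results build on an exact evaluation of the right-hand side of \eqref{eq:weak} that needs no compactness (Proposition~\ref{prop:exact}). We also settle the open formulation in the negative and repair it (Propositions~\ref{prop:fourth} and~\ref{prop:shift}), and we show that no convergence rate is possible (Proposition~\ref{prop:slow}).

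Several ingredients have precedents. Integrating along trajectories is the classical way to prove converse Lyapunov theorems, and it is used for LEs in \cite{PG,Anikushin}. High powers of a Lyapunov function were used to obtain SOS certificates by Ahmadi and Parrilo \cite{AP}, and small perturbations of high degree by Lasserre \cite{Lasserre}. It is known that globally stable systems can lack polynomial Lyapunov functions \cite{AKP,ZZG}. Exponential degree lower bounds \cite{ZZG} and undecidability \cite{SLL} have recently been proved for stability problems. These last results concern families of systems, whereas Proposition~\ref{prop:slow} concerns the degree tending to infinity for a single system.

Section~\ref{sec:main} treats both approaches with smooth auxiliary functions and then turns to their SOS relaxations. Section~\ref{sec:examples} applies the results to the Lorenz and Duffing systems and gives the counterexamples. Section~\ref{sec:conclusion} states what remains open, and Appendix~\ref{sec:app} proves a smoothing lemma.

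\section{Sharpness of the optimization problems and SOS relaxations}
\label{sec:main}

Section~\ref{sec:defs} fixes definitions. Sections~\ref{sec:sphere} and~\ref{sec:shifted} concern optimization over $C^1$ functions, and Section~\ref{sec:sos} concerns polynomials.

\subsection{Lyapunov exponents, Lyapunov dimension and boundedness}
\label{sec:defs}

As in \cite{PG}, lowercase letters denote the system whose LEs are of interest,
\begin{equation}
\ddt{}x(t)=f(x(t)),\qquad f\in C^1(\R^n,\R^n).
\label{eq:f}
\end{equation}
Its domain $\cB\subset\R^n$ is nonempty, closed and forward invariant, and every trajectory in $\cB$ is bounded for $t\ge0$. The general system \eqref{eq:ODE} stands for \eqref{eq:f} or for an augmentation of it, so we assume throughout that
\begin{equation}
X=(x,z),\qquad F(X)=\big(f(x),G(x,z)\big),\qquad G\text{ and }D_zG\text{ continuous},
\label{eq:triangular}
\end{equation}
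where $z$ may be absent. Such systems have unique solutions that depend continuously on initial conditions. Auxiliary functions are defined on the ambient Euclidean space.

\begin{defn}
The dynamics on $\Omega$ are \emph{uniformly bounded} if each compact subset of $\Omega$ has a bounded forward orbit, or equivalently if it lies in a compact forward-invariant subset of $\Omega$.
\end{defn}

This holds if $\Omega$ is compact, if there is a global attractor, or if there is a conserved quantity with compact sublevel sets.

Tangent $k$-vectors evolve by $\ddt{}y^k=A_k(x(t))y^k$, where $A_k=Df^{[k]}$ is the $k$th additive compound of the Jacobian. Let $Y_k(t,x)$ be the fundamental matrix of this equation along the trajectory from $x$, and let $\|\cdot\|$ denote the Euclidean operator norm.

\begin{defn}
\label{def:M}
For an integer $k$ and $B\in[0,1]$ with $1\le k$ and $k+B\le n$, let
\[
M_{k+B}(x)=\limsup_{t\to\infty}\frac1t\Big[(1-B)\log\|Y_k(t,x)\|+B\log\|Y_{k+1}(t,x)\|\Big],\qquad M^*_{k+B}=\sup_{x\in\cB}M_{k+B}(x).
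\]
In particular, $M_k(x)$ is the \emph{sum of the $k$ leading LEs}. If $j$ is the least integer with $M^*_{j+1}<0$, the \emph{global Lyapunov dimension} is
\[
d_L=j+\inf\{B\in[0,1]:M^*_{j+B}\le0\}.
\]
\end{defn}

Statements about $d_L$ tacitly assume that $j$ exists, that $j\ge1$ and that $M_j^*<\infty$. Remark~\ref{rmk:KY} relates $d_L$ to the Kaplan--Yorke formula. The function $B\mapsto M^*_{j+B}$ is convex, being a supremum of upper limits of affine functions, and it is negative at $B=1$. Therefore $d_L<j+1$, and for $B\in[0,1]$,
\begin{equation}
M^*_{j+B}>0\ \text{ if }\ j+B<d_L,\qquad M^*_{j+B}<0\ \text{ if }\ j+B>d_L.
\label{eq:signs}
\end{equation}

\subsection{Sphere projection approach}
\label{sec:sphere}

An auxiliary function cannot distinguish a trajectory from a long trajectory segment whose two ends lie in a fixed compact set. We show that such segments are the only obstruction to sharpness. For compact $K\subset\Omega$, define
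\[
a_K(T)=\sup\left\{\int_0^T\Phi(\phi^tX)\,\dd t\;:\;X\in K,\ \phi^TX\in K\right\},\qquad
\Phi^\dagger=\sup_K\,\limsup_{T\to\infty}\frac{a_K(T)}{T},
\]
with $\sup\emptyset=-\infty$. The segments may leave $K$ between their ends.

\begin{prop}
\label{prop:exact}
Let $\Phi$ be continuous on $\Omega$.
\begin{enumerate}
\item With the infimum taken over either $C^1$ or $C^\infty$ functions,
\[
\Phi^*\le\Phi^\dagger=\inf_V\,\sup_{X\in\Omega}\,[\Phi+LV].
\]
\item If the dynamics are uniformly bounded, then $\Phi^*=\Phi^\dagger$, so \eqref{eq:weak} is an equality.
\end{enumerate}
\end{prop}

\begin{proof}
Taking $K$ to be the closure of a trajectory gives $\Phi^*\le\Phi^\dagger$. If $\Phi+LV\le B$ on $\Omega$, then $a_K(T)\le BT+2\max_K|V|$, so $\Phi^\dagger\le B$.

Conversely, let $\Phi^\dagger<B'<B$. Put $K_i=\{X\in\Omega:|X|\le i\}$ and $I(t,X)=\int_0^t[\Phi(\phi^sX)-B']\,\dd s$. There are constants $0\le c_1\le c_2\le\cdots$ such that $I(t,X)\le c_i$ whenever $X$ and $\phi^tX$ both lie in $K_i$. For large $t$ this follows from $\Phi^\dagger<B'$, and for the remaining $t$ it follows from continuity. Choose a continuous $\chi:\Omega\to(0,1]$ with $\chi\le e^{-c_i}$ on $K_i\setminus K_{i-1}$ for all $i\ge2$. Then
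\[
\chi(\phi^tX)\,e^{I(t,X)}\le e^{c_i}\qquad\text{for all }X\in K_i\text{ and }t\ge0.
\]
Indeed, this is immediate if $\phi^tX\in K_i$. Otherwise $\phi^tX\in K_l\setminus K_{l-1}$ for some $l>i$, so both ends lie in $K_l$ and the left-hand side is at most 1. It follows that
\[
u(X)=\int_0^\infty\chi(\phi^tX)\,e^{I(t,X)-(B-B')t}\,\dd t
\]
converges locally uniformly and defines a positive continuous function. Its derivative along trajectories is $(B-\Phi)u-\chi$, so that of $\log u$ is the continuous function $B-\Phi-\chi/u$. For any $\varepsilon>0$, Lemma~\ref{lem:smooth} applied to $\log u$ gives $V\in C^\infty$ with $\Phi+LV\le B+\varepsilon$ on $\Omega$. This proves the first part.

For the second part, it suffices to consider compact forward-invariant $K$ in the definition of $\Phi^\dagger$. Choose segments in $K$ whose lengths tend to infinity and whose averages of $\Phi$ tend to $\gamma=\limsup_{T\to\infty} a_K(T)/T$. The uniform probability measures on these segments have a weak-$*$ limit point $\mu$, which is invariant and satisfies $\int\Phi\,\dd\mu=\gamma$. Birkhoff's theorem gives $\int\overline\Phi\,\dd\mu=\gamma$, so $\overline\Phi\ge\gamma$ on a set of positive $\mu$-measure. Hence $\Phi^*\ge\gamma$.
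\end{proof}

To apply this to LEs, let $\bS_k$ be the unit sphere in the space of $k$-vectors. The direction $z^k=y^k/|y^k|$ evolves by $\ddt{}z^k=A_kz^k-\Phi_kz^k$, where $\Phi_k(x,z^k)=(z^k)^\T A_k(x)z^k$. For LE sums, \eqref{eq:ODE} is the resulting system on $\cB\times\bS_k$. For dimension it is the system on $\cB\times\bS_j\times\bS_{j+1}$, and the quantity to be averaged is $\Psi^B=(1-B)\Phi_j+B\Phi_{j+1}$. Both systems have the form \eqref{eq:triangular}.

\begin{prop}
\label{prop:sphere}
Let the dynamics on $\cB$ be uniformly bounded.
\begin{enumerate}
\item For each $k$, we have $M_k^*=\Phi_k^*=\inf_V\sup\,[\Phi_k+LV]$, where the supremum is over $\cB\times\bS_k$.
\item For each $B\in[0,1]$, we have $M^*_{j+B}=(\Psi^B)^*$. Moreover,
\[
d_L=\inf_{B\in[0,1),\,V\in C^1}(j+B)\quad\text{s.t.}\quad\Psi^B+LV\le0\ \text{ on }\cB\times\bS_j\times\bS_{j+1}.
\]
\end{enumerate}
\end{prop}

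\begin{proof}
The integral of $\Phi_k$ over $[0,T]$ along the trajectory from $(x,z^k)$ is $\log|Y_k(T,x)z^k|$. Its maximum over $z^k$ is $\log\|Y_k(T,x)\|$. Thus $\Phi_k^*\le M_k^*\le\Phi_k^\dagger$, where for the second inequality we take $K$ to be $\bS_k$ times the closure of a trajectory in $\cB$. In the same way, $(\Psi^B)^*\le M^*_{j+B}\le(\Psi^B)^\dagger$. These are all equalities by Proposition~\ref{prop:exact}. By that proposition and \eqref{eq:signs}, the constraint in the second part is infeasible when $j+B<d_L$ and feasible when $j+B>d_L$.
\end{proof}

\begin{rmk}
\label{rmk:KY}
Call $x$ regular if the upper limits defining $M_j(x)$ and $M_{j+1}(x)$ are limits. By Kingman's subadditive ergodic theorem, $x$ is regular almost surely under the measure $\mu$ in the proof of Proposition~\ref{prop:exact}. For uniformly bounded dynamics, $M^*_{j+B}$ is therefore the supremum of $(1-B)M_j+BM_{j+1}$ over regular points. It follows that $d_L-j$ is the supremum over regular points of the Kaplan--Yorke ratio $M_j/(M_j-M_{j+1})$, read as zero where $M_j\le0$. We understand the definition of $d_L$ in \cite{PG} with this restriction to regular points. At other points the two upper limits may be approached at different times, in which case averaging $\Psi^B$ does not control their weighted sum.
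\end{rmk}

\subsection{Shifted spectrum approach}
\label{sec:shifted}

Let $A(X)$ be any continuous matrix function on $\Omega$, let $Y(t,X)$ be the fundamental matrix of $\ddt{}y=A(\phi^tX)y$, and let
\[
\Lambda(A)=\sup_{X\in\Omega}\,\limsup_{t\to\infty}\frac1t\log\|Y(t,X)\|.
\]
The shifted spectrum constraints on $V(X,w)$, imposed for all $X\in\Omega$ and all $w$, are
\begin{equation}
V\ge|w|^2,\qquad \cL_BV:=F\cdot D_XV+(Aw-Bw)\cdot D_wV\le0.
\label{eq:shift}
\end{equation}

\begin{lem}
\label{lem:cocycle}
Let $B\in\R$.
\begin{enumerate}
\item If $V\in C^1$ satisfies \eqref{eq:shift}, then $|Y(t,X)w|^2\le e^{2Bt}V(X,w)$ for all $t\ge0$, so $\Lambda(A)\le B$.
\item If the dynamics are uniformly bounded and $B>\Lambda(A)$, there is a smooth symmetric matrix $U(X)$ such that $V=w^\T Uw$ satisfies $V\ge3|w|^2$ and $\cL_BV\le-3|w|^2$ on $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $w(t)=e^{-Bt}Y(t,X)w_0$. The first part holds because $V(\phi^tX,w(t))$ is nonincreasing.

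The argument for the second part of Proposition~\ref{prop:exact} uses only continuity of the flow. We apply it to the average of $z^\T Az$, where $z=w/|w|$. It shows that on each compact forward-invariant set, $\max_X\|Y(t,X)\|$ grows at an exponential rate of at most $\Lambda(A)$. Thus $w(t)$ decays exponentially, locally uniformly in $X$. With $\psi=4+8\|A-BI\|$, the formula
\[
w_0^\T U_0(X)w_0=\int_0^\infty\psi(\phi^tX)\,|w(t)|^2\,\dd t
\]
defines a continuous symmetric matrix $U_0$. Since $\big|\ddt{}|w|^2\big|\le\frac14\psi|w|^2$ and $w(t)\to0$, the integral is at least $4|w_0|^2$. The derivative of $U_0$ along trajectories exists and is the continuous matrix
\[
-\psi I-U_0(A-BI)-(A-BI)^\T U_0.
\]
Applying Lemma~\ref{lem:smooth} to the entries of $U_0$, with tolerance a small multiple of $1/\psi$, gives $U$.
\end{proof}

To bound dimension, let $B\in[0,1)$ and $\theta=B/(1-B)$. Parker and Goluskin use the variable $w=|y^{j+1}|^\theta y^j$ together with $x$ and $y^{j+1}$. We keep their $w$ but replace $y^{j+1}$ by its direction, which means taking
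\begin{equation}
\Omega=\cB\times\bS_{j+1},\qquad A=A_j(x)+\theta\,\Phi_{j+1}(x,z^{j+1})\,I.
\label{eq:repair}
\end{equation}

\begin{prop}
\label{prop:shift}
Let the dynamics on $\cB$ be uniformly bounded. The following hold whether or not $V$ is required to be quadratic in $w$.
\begin{enumerate}
\item With $\Omega=\cB$ and $A=A_k$, the infimum of those $B$ for which \eqref{eq:shift} is feasible is $M_k^*$.
\item With $\Omega$ and $A$ as in \eqref{eq:repair},
\[
d_L=\inf_{B\in[0,1),\,V\in C^1}(j+B)\quad\text{s.t.}\quad V\ge|w|^2,\quad\cL_0V\le0.
\]
\end{enumerate}
\end{prop}

\begin{proof}
The first part is Lemma~\ref{lem:cocycle}, since $\Lambda(A_k)=M_k^*$. In the second part, the fundamental matrix is $|Y_{j+1}z^{j+1}|^\theta\,Y_j$. The norm $\|Y_{j+1}\|$ is comparable to the maximum of $|Y_{j+1}z^{j+1}|$ over an orthonormal basis, and upper limits commute with finite maxima. Hence $\Lambda(A)=M^*_{j+B}/(1-B)$, and the claim follows from Lemma~\ref{lem:cocycle} and \eqref{eq:signs}.
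\end{proof}

The change of variable matters. The original formulation \cite[Proposition 2.13]{PG} asks for $V(x,w,y)\in C^1$ such that, for all $x\in\cB$, all $w$ and all nonzero $(j+1)$-vectors $y$,
\begin{equation}
V\ge|w|^2,\qquad f\cdot D_xV+\big[A_jw+\theta\,\Phi_{j+1}(x,y/|y|)\,w\big]\cdot D_wV+(A_{j+1}y)\cdot D_yV\le0.
\label{eq:fourth}
\end{equation}
Because $V$ must be differentiable at $y=0$, its dependence on $y$ turns out to be of no help. Let $\lambda(x)$ be the largest eigenvalue of the symmetric part of $A_{j+1}(x)$.

\begin{prop}
\label{prop:fourth}
Let the dynamics on $\cB$ be uniformly bounded, and let $\tilde A=A_j+\theta\lambda I$ on $\cB$. The constraints \eqref{eq:fourth} are infeasible if $\Lambda(\tilde A)>0$, and they are feasible with $V$ independent of $y$ if $\Lambda(\tilde A)<0$.
\end{prop}

\begin{proof}
Suppose $V$ satisfies \eqref{eq:fourth}. At each $x$, let $y\to0$ along an eigenvector belonging to $\lambda(x)$. The last term vanishes in the limit, so $V(x,w,0)$ satisfies \eqref{eq:shift} with matrix $\tilde A$ and zero shift. Hence $\Lambda(\tilde A)\le0$. If $\Lambda(\tilde A)<0$, take the quadratic $V(x,w)$ given by Lemma~\ref{lem:cocycle} for $\tilde A$ and zero shift. It satisfies \eqref{eq:fourth} because $w\cdot D_wV=2V\ge0$ and $\Phi_{j+1}\le\lambda$.
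\end{proof}

If $j+1=n$, as in the Duffing example of \cite{PG}, then $\lambda=\Phi_{j+1}$ and the original formulation is sharp. Otherwise it need not be. Section~\ref{sec:counter} gives an example on a ball where it is infeasible for every $B\in[0,1)$.

\subsection{Sum-of-squares relaxations}
\label{sec:sos}

Now let $F$ be polynomial, and let $\Omega$ be specified by finitely many polynomial constraints $g_i\ge0$ and $h_l=0$. The quadratic module $\Sigma^\Omega$ consists of the polynomials
\begin{equation}
\sigma_0+\sum_i\sigma_ig_i+\sum_l\rho_lh_l,
\label{eq:module}
\end{equation}
where the $\sigma_i$ are SOS and the $\rho_l$ are arbitrary polynomials. Let $\Sigma_2^\Omega$ consist of the same expressions with all multipliers being polynomials in $(X,w)$ that are homogeneous quadratic in $w$. We write $P\succeq P'$ if $P-P'$ lies in $\Sigma^\Omega$ or in $\Sigma_2^\Omega$, as appropriate. Both relations are preserved under multiplication by SOS polynomials in $X$.

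A specification is Archimedean if $R\succeq|X|^2$ for some constant $R$. In that case, every polynomial that is positive on $\Omega$ lies in $\Sigma^\Omega$ \cite{Putinar}, and $w^\T P(X)w$ lies in $\Sigma_2^\Omega$ for every symmetric polynomial matrix $P$ that is positive definite on $\Omega$ \cite{SH}. Our substitute for the Archimedean property is as follows.

\begin{defn}
\label{def:diss}
The specification of $\Omega$ is \emph{dissipative} for $F$ if there are a polynomial $W(X)$, a constant $C>0$ and a univariate polynomial $\tau$ that is nonnegative on $[C,\infty)$ such that
\begin{equation}
W\succeq|X|^2,\qquad C-W-\tau(W)\,LW\succeq0.
\label{eq:diss}
\end{equation}
It is \emph{exponentially dissipative} if $\tau$ can be taken to be a positive constant.
\end{defn}

An Archimedean specification satisfies \eqref{eq:diss} with $W$ constant. For constant $\tau$, \eqref{eq:diss} is a standard SOS test for an absorbing set, as in \cite{Goluskin20}. In general \eqref{eq:diss} forces $LW<0$ wherever $W>C$. For $R>C$, the sets
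\[
\Omega_R=\{X\in\Omega:W(X)\le R\}
\]
are therefore compact, forward invariant and absorbing. In particular, the dynamics are uniformly bounded and $\Phi^*$ is finite. Appending the inequality $R-W\ge0$ gives an Archimedean specification of $\Omega_R$.

Our strategy is to find a certificate on $\Omega_R$ and then to cancel its term containing $R-W$ by adding a high power of $W$ to the auxiliary function. The next lemma reduces this cancellation to an inequality in one variable.

\begin{lem}
\label{lem:dom}
Suppose that $W\succeq|X|^2$.
\begin{enumerate}
\item If a univariate polynomial $P$ is nonnegative on $[0,\infty)$, then $P(W)\succeq0$.
\item For each polynomial $P(X)$ and each large enough odd integer $a$, there is $c>0$ such that $c(1+W)^a\succeq P$.
\item If $\sigma$ is SOS and $c(1+W)^a\succeq\sigma$, then for all $R>0$ and all integers $N\ge1$,
\[
(R-W)\sigma\succeq-cR\,(W/R)^{2N}(1+W)^a.
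\]
\end{enumerate}
The last two parts also hold for polynomials that are homogeneous quadratic in $w$, with $(1+W)^a$ replaced by $(1+W)^a|w|^2$.
\end{lem}

\begin{proof}
For the first part, recall that $P(\xi)=s_0(\xi)+\xi s_1(\xi)$ for some SOS polynomials $s_0$ and $s_1$, and note that $W\succeq0$.

For the second part, let $2a\ge\deg P$. Each monomial of $P$ is a product $m_1m_2$ of monomials of degree at most $a$, and $m_1^2+m_2^2\pm2m_1m_2$ is a square. The expansion of $(1+|X|^2)^a$ is a positive combination of the squares of all such monomials, so $c(1+|X|^2)^a-P$ is SOS for large $c$. Next, for odd $a$ the binary form $(s^a-t^a)/(s-t)$ is nonnegative and hence SOS. Thus $(1+W)^a-(1+|X|^2)^a$ is $W-|X|^2$ times an SOS polynomial.

For the third part, $R-\xi+R(\xi/R)^{2N}$ is nonnegative on $\R$ and hence SOS. Thus $(R-W)\sigma\succeq-R(W/R)^{2N}\sigma$, and the claim follows since $(W/R)^{2N}$ is a square. The versions with $w$ are proved in the same way, using monomials $m_1$ and $m_2$ that are linear in $w$.
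\end{proof}

\subsubsection{Sphere projection}

We first treat general time averages. The first part of the following proposition extends the convergence theorem of \cite{Lakshmi,KHM} to unbounded domains, and the second part shows that its hypothesis is needed.

\begin{prop}
\label{prop:sos}
Let $F$ and the constraints specifying $\Omega$ be polynomial.
\begin{enumerate}
\item If the specification is dissipative, then for every polynomial $\Phi$,
\begin{equation}
\Phi^*=\inf_{V\in\R[X]}B\quad\text{s.t.}\quad B-\Phi-LV\in\Sigma^\Omega.
\label{eq:sossharp}
\end{equation}
\item Fix a positive integer $m$ with $2m>\deg F$. The following are equivalent.
\begin{enumerate}
\item For some specification of $\Omega$, both sides of \eqref{eq:sossharp} are finite and equal for every polynomial $\Phi$.
\item For some polynomial $V$, the function $|X|^{2m}+LV$ is bounded above on $\Omega$.
\item The given specification becomes dissipative after appending two redundant inequalities.
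\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
For the first part, every feasible $B$ is at least $\Phi^*$ by \eqref{eq:weak}. Let $B>\Phi^*$, fix $0<\varepsilon<B-\Phi^*$ and put $R=4C$. Proposition~\ref{prop:exact} gives a smooth function $V_1$ with $B-\varepsilon-\Phi-LV_1>0$ on $\Omega$. This remains true on the compact set $\Omega_R$ after replacing $V_1$ by a polynomial that approximates it well in $C^1$. Putinar's theorem on $\Omega_R$ then gives an SOS polynomial $\sigma$ with
\[
B-\Phi-LV_1\succeq\varepsilon+(R-W)\sigma,
\]
where $\succeq$ refers to the original module $\Sigma^\Omega$. By Lemma~\ref{lem:dom} there are $a$ and $c$ such that, for every $N\ge1$,
\begin{equation}
B-\Phi-LV_1\succeq\varepsilon-cR\,(W/R)^{2N}(1+W)^a.
\label{eq:step1}
\end{equation}

Choose $\eta>0$ so large that
\[
q(\xi)=\eta\,\xi^{2a}(\xi-C)-cR(1+\xi)^a
\]
is nonnegative on $[2C,\infty)$. This choice does not depend on $N$. Let $H_N$ be a univariate polynomial with $H_N'(\xi)=\eta(\xi/R)^{2N}\xi^{2a}\tau(\xi)$. Multiplying the second relation in \eqref{eq:diss} by the square $\eta(W/R)^{2N}W^{2a}$ gives
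\begin{equation}
-L\big[H_N(W)\big]\succeq\eta\,(W/R)^{2N}W^{2a}(W-C).
\label{eq:step2}
\end{equation}
Put $V=V_1+H_N(W)$. Adding \eqref{eq:step1} and \eqref{eq:step2} yields
\[
B-\Phi-LV\succeq\varepsilon+(W/R)^{2N}q(W).
\]
The polynomial $\varepsilon+(\xi/R)^{2N}q(\xi)$ is positive on $[2C,\infty)$. On $[0,2C]$ we have $(\xi/R)^{2N}\le4^{-N}$, so it is positive there too once $N$ is large. The first part of Lemma~\ref{lem:dom} now gives $B-\Phi-LV\in\Sigma^\Omega$.

For the second part, (c) implies (a) by the first part, and (a) implies (b) by taking $\Phi=|X|^{2m}$. Assume (b). Since $L|X|^2$ has degree at most $2m$, it is bounded in absolute value by $c(1+|X|^{2m})$ for some $c$. Let $V'=(c+1)V$. Then $LV'$ and $L(V'-|X|^2)$ are both bounded above on $\Omega$ by a constant minus $|X|^{2m}$. Hence both are at most $-1$ on $\Omega\setminus K$ for some compact $K\subset\Omega$.

Every trajectory is bounded, so $V'$ cannot decrease along it at this rate forever, and the trajectory must meet $K$. Until it does, $V'-|X|^2$ decreases. Therefore $V'-|X|^2$ is bounded below on $\Omega$ by its minimum over $K$. Adding a constant to $V'$ gives a polynomial $W$ with $W\ge|X|^2$ on $\Omega$. The function $W+W\,LW$ is nonpositive on $\Omega\setminus K$, and it is bounded on $K$ by some $C>0$. Thus both polynomials in \eqref{eq:diss}, with $\tau(\xi)=\xi$, are nonnegative on $\Omega$. Appending them to the specification proves (c).
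\end{proof}

For LEs, the spheres are specified by the equalities $|z^k|^2=1$. Let $C_1(k,\nu)$ be the least upper bound $B$ certified by $B-\Phi_k-LV\succeq0$ on $\cB\times\bS_k$, in the sense of an infimum, when $V$ and all multipliers have degree at most $\nu$. Likewise, let $C_2(\nu)$ be the infimum of $B\in[0,1]$ subject to $-\Psi^B-LV\succeq0$ on $\cB\times\bS_j\times\bS_{j+1}$. These are the programs of \cite[Propositions 2.16 and 2.17]{PG}, with the slack $\varepsilon$ in the latter set to zero.

\begin{prop}
\label{prop:sosLE}
Let $f$ be polynomial, and let the specification of $\cB$ be dissipative for $f$.
\begin{enumerate}
\item For each $k$, the bounds $C_1(k,\nu)$ decrease to $M_k^*$ as $\nu\to\infty$.
\item The bounds $j+C_2(\nu)$ decrease to $d_L$ as $\nu\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
The augmented specifications satisfy \eqref{eq:diss} with $W(x)+2$, $C+2$ and $\tau(\xi-2)$ in place of $W$, $C$ and $\tau(\xi)$. The first part thus follows from Propositions~\ref{prop:sphere} and~\ref{prop:sos}. For the second part, Proposition~\ref{prop:sphere} gives $j+C_2(\nu)\ge d_L$. If $B\in[0,1]$ and $j+B>d_L$, then $(\Psi^B)^*<0$ by \eqref{eq:signs}. Proposition~\ref{prop:sos} then gives $-\Psi^B-LV\succeq0$ for some polynomial $V$, so $C_2(\nu)\le B$ for large $\nu$.
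\end{proof}

\subsubsection{Shifted spectrum}

For a polynomial matrix $A$, the SOS relaxation of \eqref{eq:shift} asks for a polynomial $V=w^\T U(X)w$ with
\begin{equation}
V\succeq|w|^2,\qquad-\cL_BV\succeq0.
\label{eq:shiftsos}
\end{equation}
Dissipativity alone does not make this feasible, as the Lorenz system will show, but any finite bound can be improved to a sharp one. The second part below assumes that $\Sigma^\Omega$ is closed under multiplication. This is automatic if there is at most one inequality $g_i$, and it can always be arranged by appending products of the $g_i$.

\begin{prop}
\label{prop:dichotomy}
The constraints \eqref{eq:shiftsos} are feasible for every $B>\Lambda(A)$ in each of the following cases.
\begin{enumerate}
\item The specification of $\Omega$ is Archimedean.
\item The specification is exponentially dissipative, $\Sigma^\Omega$ is closed under multiplication, and \eqref{eq:shiftsos} is feasible for at least one value $B=B_0$.
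\end{enumerate}
\end{prop}

With $A=A_k$, the first part is \cite[Proposition 2.18]{PG}, and the second says that the hierarchy either gives no bound or converges to $M_k^*$. With $A$ as in \eqref{eq:repair}, the first part shows that the SOS relaxation of our replacement for \eqref{eq:fourth} converges to $d_L$.

\begin{proof}
Let $B>\Lambda(A)$, and take $U$ from Lemma~\ref{lem:cocycle}. On any compact subset of $\Omega$, approximating $U$ in $C^1$ by a polynomial matrix gives $V_1$ for which $V_1-2|w|^2$ and $-\cL_BV_1-|w|^2$ are positive definite in $w$. If $\Omega$ itself is Archimedean, the theorem of \cite{SH} gives the first part.

For the second part, put $R=4C$ and apply the same theorem on $\Omega_R$. This gives SOS polynomials $S_1$ and $S_2$, quadratic in $w$, with
\[
V_1-2|w|^2\succeq(R-W)S_1,\qquad-\cL_BV_1-|w|^2\succeq(R-W)S_2.
\]
Let $V_0$ satisfy \eqref{eq:shiftsos} at $B_0$. By Lemma~\ref{lem:dom}, choose $a$ and $c$ such that $c(1+W)^a|w|^2$ dominates each of $S_1$, $S_2$ and $V_0$ in the order $\succeq$. Choose $\eta>0$ with $\eta\,\xi^{a+1}\ge2cR(1+\xi)^a$ on $[2C,\infty)$. For large $N$, let $p=2N+a+1$ and
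\[
V=V_1+\eta R^{-2N}W^pV_0.
\]
Since $\Sigma^\Omega$ is closed under multiplication, the product of an element of $\Sigma^\Omega$ and an element of $\Sigma_2^\Omega$ lies in $\Sigma_2^\Omega$. We use this repeatedly.

For the first constraint, the third part of Lemma~\ref{lem:dom} gives
\[
V-|w|^2\succeq\Big[1+(W/R)^{2N}\big(\eta W^{a+1}-cR(1+W)^a\big)\Big]|w|^2.
\]
As in the proof of Proposition~\ref{prop:sos}, the bracket is a polynomial in $W$ that is nonnegative on $[0,\infty)$ for large $N$. Hence $V\succeq|w|^2$.

For the second constraint, note that $\cL_BV_0=\cL_{B_0}V_0+2(B_0-B)V_0$ and $-LW\succeq(W-C)/\tau$. Therefore
\[
-\cL_B\big(\eta R^{-2N}W^pV_0\big)\succeq\kappa(W)V_0,\qquad
\kappa(\xi)=\eta R^{-2N}\xi^{p-1}\Big[\frac{p(\xi-C)}{\tau}-2(B_0-B)\xi\Big].
\]
When $N$ is large and $\xi\ge2C$, the last bracket is at least $\xi$, so
\begin{equation}
\kappa(\xi)\ge2cR\,(\xi/R)^{2N}(1+\xi)^a\qquad\text{on }[2C,\infty).
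\label{eq:kappa}
\end{equation}
Let $\delta$ be the maximum of $|\kappa|$ on $[0,2C]$, so that $\delta=O(N4^{-N})$. Then $\kappa+\delta\ge0$ on $[0,\infty)$. Writing $\kappa V_0=(\kappa+\delta)V_0-\delta V_0$ and using both bounds on $V_0$, we obtain $-\cL_BV\succeq P(W)|w|^2$, where
\[
P(\xi)=1+\kappa(\xi)+\delta-c(1+\xi)^a\big[\delta+R(\xi/R)^{2N}\big].
\]
It remains to check that $P\ge0$ on $[0,\infty)$ for large $N$. On $[0,2C]$, the polynomial $P$ tends uniformly to 1. On $[2C,R]$, \eqref{eq:kappa} gives $P\ge1-c(1+R)^a\delta$. On $[R,\infty)$ we have $\delta\le R\le R(\xi/R)^{2N}$, so \eqref{eq:kappa} gives $P\ge1$. Lemma~\ref{lem:dom} now gives $-\cL_BV\succeq0$.
\end{proof}

\section{Examples}
\label{sec:examples}

We first verify dissipativity for two standard systems and then show that the hypotheses above cannot be omitted. We use the standard fact that a trajectory converging to an equilibrium has the LEs of that equilibrium.

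\subsection{The Lorenz system and the Duffing oscillator}

Let $\cB=\R^n$. Suppose $W_0$ and $-LW_0$ are both quadratic polynomials with positive definite quadratic parts. Then \eqref{eq:diss} holds with $W=b_1W_0+b_2$ when the constants $b_1$, $b_2$, $\tau$ and $C$ are taken large in turn, because nonnegative quadratics are SOS. Taking $W_0$ to be the energy, this covers every Galerkin truncation of the steadily forced Navier--Stokes equations for mean-zero flow in a periodic box. It also covers the Lorenz system
\[
f(x)=\big(\sigma(x_2-x_1),\ x_1(\rho-x_3)-x_2,\ x_1x_2-\beta x_3\big)
\]
with any $\sigma,\rho,\beta>0$, for which
\[
W_0=x_1^2+x_2^2+(x_3-\rho-\sigma)^2,\qquad LW_0=-2\sigma x_1^2-2x_2^2-2\beta x_3^2+2\beta(\rho+\sigma)x_3.
\]
Thus SOS bounds posed on all of $\R^3$ converge to the maximal average of every polynomial, and the sphere projection bounds converge to each $M_k^*$ and to $d_L$. The other approach behaves quite differently.

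\begin{prop}
For the Lorenz system on $\R^3$ and $k\in\{1,2\}$, no polynomial $V$ satisfies \eqref{eq:shift} with $A=A_k$ for any $B$.
\end{prop}

\begin{proof}
Consider the trajectory $(0,0,-Ze^{-\beta t})$ with $Z>0$, and let $b=Ze^{-\beta}$. The tangent vector starting at $(\sqrt b,\sqrt\sigma,0)$ has the form $(y_1,y_2,0)$ with $y_1,y_2\ge0$. For $t\in[0,1]$ it satisfies $\dot y_1=\sigma(y_2-y_1)$ and $\dot y_2\ge by_1-y_2$. Hence $r=\sqrt b\,y_1+\sqrt\sigma\,y_2$ obeys $\dot r\ge(\sqrt{\sigma b}-\sigma-1)r$, and so $\|Y_1(1,x_0)\|\ge e^{\sqrt{\sigma b}-\sigma-1}$ at $x_0=(0,0,-Z)$. Taking the exterior product with the third basis vector gives the same lower bound on $e^\beta\|Y_2(1,x_0)\|$. For polynomial $V$, the first part of Lemma~\ref{lem:cocycle} would bound these norms by a polynomial in $Z$, which is impossible.
\end{proof}

The Duffing oscillator is treated in \cite{PG} in the form
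\[
f(x)=\big(x_2,\ -\delta x_2-\beta x_1-\alpha x_1^3+\gamma x_4,\ \omega x_4,\ -\omega x_3\big),\qquad\cB=\{x\in\R^4:x_3^2+x_4^2=1\}.
\]
Let $\alpha,\delta>0$, and let
\[
E=\tfrac12x_2^2+\tfrac\alpha4x_1^4+\big(\tfrac\beta2+\tfrac{\delta^2}4\big)x_1^2+\tfrac\delta2x_1x_2,
\quad\text{so that}\quad
LE=-\tfrac\delta2\big(x_2^2+\alpha x_1^4+\beta x_1^2\big)+\gamma x_4\big(x_2+\tfrac\delta2x_1\big).
\]
Take $W=4E+b$ and $\tau=2/\delta$. Each polynomial in \eqref{eq:diss} is then a constant plus $a_1x_1^4+a_2x_2^2+q(x)$, where $a_1,a_2>0$ and $q$ is a quadratic form with no $x_2^2$ term. For large $s$, subtracting $a_1(x_1^2-s)^2$ and adding $s(x_3^2+x_4^2-1)$ leaves a positive definite quadratic form plus a constant. These constants are nonnegative if $b$ and then $C$ are large, so the specification is exponentially dissipative. The sphere projection hierarchies computed in \cite{PG} therefore converge to the exact values. Their shifted spectrum hierarchy for $M_1^*$ does so as well, provided it is feasible at some degree, as their numerical results indicate.

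\subsection{Three systems for which bounds fail}
\label{sec:counter}

The first example shows that boundedness of each trajectory does not suffice for sharpness, even with $C^1$ auxiliary functions. On $\R^4$, let
\[
f(x)=\big(0,\ -x_1^2x_2,\ x_1x_2-x_1^2x_3,\ x_1^2x_3^4x_4\big).
\]
Points with $x_1=0$ are equilibria. On other trajectories $x_2$ and $x_3$ decay exponentially, so $x_4$ converges. Every trajectory thus converges to an equilibrium at which the Jacobian is triangular with diagonal $(0,-x_1^2,-x_1^2,0)$, and so $M_1^*=0$. For $0<a\le1$, the trajectory from $(a,1,0,0)$ has $x_3=ate^{-a^2t}$, and it lies in $[0,1]^4$ at time $0$ and at time $T=a^{-3}$. The direction of the fourth basis vector is invariant, and in this direction
\[
\frac1T\int_0^T\Phi_1\,\dd t=\frac1a\int_0^{1/a}s^4e^{-4s}\,\dd s\longrightarrow\infty\qquad\text{as }a\to0.
\]
By the first parts of Proposition~\ref{prop:exact} and Lemma~\ref{lem:cocycle}, neither approach gives any finite bound on $M_1^*$.

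The second example shows that a global attractor does not suffice when auxiliary functions are polynomial. On $\R^3$, let
\[
f(x)=\big(-x_1,\ (x_1-1)x_2,\ (x_2-1)x_3\big),
\]
whose first two components form the example of \cite{AKP}. Since $|x_2(t)|\le|x_2(0)|e^{|x_1(0)|-t}$, the origin attracts every bounded set, and $M_1^*=-1$. Smooth auxiliary functions give sharp bounds by Propositions~\ref{prop:sphere} and~\ref{prop:shift}. For $R\ge2$, however, the trajectory from $(R,1,0)$ has $x_2=\exp[R(1-e^{-t})-t]$ and lies in $[0,1]^3$ at time $R$. By then the logarithm of the length of the third basis vector has grown by
\[
\int_0^R(x_2-1)\,\dd t\ge e^{R/2-2}-R.
\]
A polynomial $V$ certifying a finite bound, in either approach, would bound this quantity by a polynomial in $R$. Hence no such $V$ exists.

The third example shows that the original shifted spectrum formulation \eqref{eq:fourth} for dimension is not sharp on compact sets. On the unit ball in $\R^3$, let
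\[
f(x)=\big(x_1-x_1^3,\ -2x_2+2x_3,\ -2x_3\big).
\]
The ball is forward invariant because $x\cdot f\le1-|x|^2$. Each trajectory converges either to the origin, whose LEs are $(1,-2,-2)$, or to one of $(\pm1,0,0)$, whose LEs all equal $-2$. Thus $j=1$ and $d_L=3/2$. At the origin,
\[
A_2=\begin{bmatrix}-1&2&0\\0&-1&0\\0&0&-4\end{bmatrix},
\]
so $\lambda(0)=0$. It follows that $\Lambda(\tilde A)\ge1$ for every $B\in[0,1)$. By Proposition~\ref{prop:fourth}, the constraints \eqref{eq:fourth} are never feasible, and so no SOS relaxation of them is feasible either.

\subsection{Arbitrarily slow convergence on a torus}

It is natural to ask for a rate in Propositions~\ref{prop:sosLE} and~\ref{prop:dichotomy}, perhaps with a constant depending on the system. There is none, even in the Archimedean case. For $\omega>0$, and with $b=(5-3x_3)/4$, consider the cubic system
\begin{equation}
f(x)=\big(x_2,\ -x_1^3,\ -\omega bx_4,\ \omega bx_3,\ bx_1x_5\big)
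\label{eq:torus}
\end{equation}
on the invariant torus
\[
\cB=\{x\in\R^5:x_1^4+2x_2^2=1,\ x_3^2+x_4^2=1,\ x_5=0\}.
\]
Let $C(\nu,\omega)$ be the infimum of the bounds on $M_1^*$ that either approach can give using a polynomial $V$ of degree at most $\nu$, with inequalities imposed pointwise. No SOS relaxation using such $V$ does better, whatever its multipliers.

\begin{prop}
\label{prop:slow}
Let $\varepsilon_\nu$ be any positive sequence tending to zero. For a residual set of $\omega>0$, the system \eqref{eq:torus} has $M_1^*=0$, yet $C(\nu,\omega)>\varepsilon_\nu$ for infinitely many $\nu$.
\end{prop}

\begin{proof}
On $\cB$ the Jacobian is block diagonal, with two $2\times2$ blocks and the scalar block $bx_1$. Each $2\times2$ block is the linearization of a planar system about a periodic orbit, along which a first integral has nonzero gradient. Its Floquet multipliers therefore equal 1. Hence $M_1(x)=\max\{0,\overline{bx_1}\}$.

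Up to independent shifts in time, $x_1$ is the Jacobi function $\operatorname{cn}(t,1/\sqrt2)$ and
\[
b=\frac4{5+3\cos\omega t}=1+2\sum_{m\ge1}\big(-\tfrac13\big)^m\cos m\omega t.
\]
The Fourier series of $x_1$ contains exactly the odd multiples of the frequency $\omega_0=2\pi^{3/2}/\Gamma(1/4)^2$ \cite[\S22.11]{DLMF}. This number is transcendental because $\pi$ and $\Gamma(1/4)$ are algebraically independent \cite{Chudnovsky}. If $\omega/\omega_0$ is irrational, then $\overline{bx_1}=0$ on all trajectories, so $M_1^*=0$. Call $\omega$ resonant if $m\omega=l\omega_0$ for positive integers $m$ and $l$ with $l$ odd. In that case $\overline{bx_1}$, as a function of the relative time shift, has mean zero and a nonzero Fourier coefficient, so $M_1^*>0$. Resonant values are dense and transcendental.

By enlarging the $\varepsilon_\nu$ we may assume they are rational. The set $S_\nu=\{\omega>0:C(\nu,\omega)>\varepsilon_\nu\}$ is defined by a first-order formula over the reals with rational coefficients. By quantifier elimination \cite{BPR}, it is a finite union of algebraic points and intervals whose finite endpoints are algebraic. Since $C(\nu,\omega)\ge M_1^*$, each resonant $\omega$ lies in $S_\nu$ for all large $\nu$, and being transcendental it lies in the interior. Thus $\bigcup_{\nu\ge N}\operatorname{int}S_\nu$ is open and dense for every $N$. Intersecting over $N$ and removing the rational multiples of $\omega_0$ gives the required residual set.
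\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Compactness can be replaced by uniform boundedness when auxiliary functions are smooth, and by a dissipative specification when they are polynomial. The two approaches of \cite{PG} have the same optimal values for LE sums on compact sets, but their polynomial versions differ on unbounded ones. There the sphere projection approach converges for every dissipative specification, while the shifted spectrum approach also requires the growth of tangent vectors to depend at most polynomially on the initial condition.

Two questions remain. First, the equivalence in Proposition~\ref{prop:sos} allows redundant inequalities to be added. We have not determined whether, for a fixed specification such as the empty one for $\R^n$, finiteness of all SOS bounds already implies their sharpness. Second, Proposition~\ref{prop:slow} relies on parameter values that are extremely close to resonances. It does not exclude convergence rates for systems whose maximizing orbits are hyperbolic.

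\appendix
\section{A smoothing lemma}
\label{sec:app}

The functions constructed in Section~\ref{sec:main} are differentiable only along trajectories. The following lemma smooths them without requiring $\Omega$ to be compact or $f$ to be $C^2$. Results of this type are classical for Lyapunov functions; see \cite{FP}.

\begin{lem}
\label{lem:smooth}
Let $F$ have the form \eqref{eq:triangular}. Let $u$ and $\dot u$ be continuous functions on $\Omega$ with $\ddt{}u(\phi^tX)=\dot u(\phi^tX)$ for all $X\in\Omega$ and $t\ge0$. For each continuous $\varepsilon:\Omega\to(0,\infty)$, there is $V\in C^\infty$ such that $|V-u|+|LV-\dot u|\le\varepsilon$ on $\Omega$.
\end{lem}

\begin{proof}
We first approximate on a compact set $K\subset\Omega$, to within a multiple of a constant $\varepsilon>0$. Choose $T\in(0,1]$ so small that, on $K$,
\[
\left|\frac1T\int_0^Tu\circ\phi^s\,\dd s-u\right|\le\varepsilon,\qquad\left|\frac{u\circ\phi^T-u}{T}-\dot u\right|\le\varepsilon.
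\]
Choose a polynomial $v$ with $|v-u|\le\varepsilon T$ on the compact set $\bigcup_{0\le s\le T}\phi^sK$. Let $G_\eta$ be a mollification of $G$ at scale $\eta$, and let $\phi_\eta^s$ be the $C^1$ flow of $F_\eta=(f,G_\eta)$. As $\eta\to0$, both $G_\eta\to G$ and $D_zG_\eta\to D_zG$ locally uniformly. The $x$ component of the flow depends on neither $\eta$ nor $z$. Gr\"onwall's inequality therefore shows that, uniformly on $K$ and for $s\in[0,T]$, the maps $\phi_\eta^s$ converge to $\phi^s$ and the derivatives $D_z\phi_\eta^s$ remain bounded.

The function $V_\eta=T^{-1}\int_0^Tv\circ\phi_\eta^s\,\dd s$ is $C^1$ near $K$, and
\[
LV_\eta=\frac{v\circ\phi_\eta^T-v}{T}+(G-G_\eta)\cdot D_zV_\eta.
\]
The last term tends to zero uniformly on $K$. For small $\eta$ we thus have $|V_\eta-u|\le3\varepsilon$ and $|LV_\eta-\dot u|\le4\varepsilon$ on $K$. Approximating $V_\eta$ in $C^1$ by a polynomial, we conclude that $u$ and $\dot u$ can be approximated arbitrarily well on $K$ by a polynomial and its Lie derivative.

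Now take a locally finite smooth partition of unity $\{\zeta_i\}_{i\ge1}$ with compact supports. Let $V_i$ be such a polynomial for the set $\Omega\cap\operatorname{supp}\zeta_i$, and put $V=\sum_i\zeta_iV_i$. Since $\sum_iL\zeta_i=0$, on $\Omega$ we have
\[
V-u=\sum_i\zeta_i(V_i-u),\qquad LV-\dot u=\sum_i\big[\zeta_i(LV_i-\dot u)+(L\zeta_i)(V_i-u)\big].
\]
It suffices to choose each $V_i$ so that the $i$th term of each sum is at most $2^{-i-1}\varepsilon(X)$ in absolute value.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKP} A.~A. Ahmadi, M.~Krstic and P.~A. Parrilo. A globally asymptotically stable polynomial vector field with no polynomial Lyapunov function. \emph{Proc. 50th IEEE Conf. Decision and Control}, 2011.

\bibitem{AP} A.~A. Ahmadi and P.~A. Parrilo. Stability of polynomial differential equations: complexity and converse Lyapunov questions. arXiv:1308.6833, 2013.

\bibitem{Anikushin} M.~Anikushin. Variational description of uniform Lyapunov exponents via adapted metrics on exterior products. arXiv:2304.05713, 2023.

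\bibitem{BPR} S.~Basu, R.~Pollack and M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, 2nd edition, 2006.

\bibitem{Bochi} J.~Bochi. Ergodic optimization of Birkhoff averages and Lyapunov exponents. \emph{Proc. International Congress of Mathematicians}, 2018.

\bibitem{Chudnovsky} G.~V. Chudnovsky. \emph{Contributions to the Theory of Transcendental Numbers}. American Mathematical Society, 1984.

\bibitem{FP} A.~Fathi and P.~Pageault. Smoothing Lyapunov functions. \emph{Trans. Amer. Math. Soc.} 371, 2019.

\bibitem{Goluskin18} D.~Goluskin. Bounding averages rigorously using semidefinite programming: mean moments of the Lorenz system. \emph{J. Nonlinear Sci.} 28:621--651, 2018.

\bibitem{Goluskin20} D.~Goluskin. Bounding extrema over global attractors using polynomial optimisation. \emph{Nonlinearity} 33, 2020. arXiv:1807.09814.

\bibitem{KHM} M.~Korda, D.~Henrion and I.~Mezi\'c. Convex computation of extremal invariant measures of nonlinear dynamical systems and Markov processes. \emph{J. Nonlinear Sci.} 31, 2021.

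\bibitem{KR} N.~Kuznetsov and V.~Reitmann. \emph{Attractor Dimension Estimates for Dynamical Systems: Theory and Computation}. Springer, 2021.

\bibitem{Lakshmi} M.~Lakshmi, G.~Fantuzzi, J.~Fern\'andez-Caballero, Y.~Hwang and S.~Chernyshenko. Finding extremal periodic orbits with polynomial optimization, with application to a nine-mode model of shear flow. \emph{SIAM J. Appl. Dyn. Syst.} 19, 2020. arXiv:1906.04001.

\bibitem{Lasserre} J.~B. Lasserre. A sum of squares approximation of nonnegative polynomials. \emph{SIAM J. Optim.} 16:751--765, 2006.

\bibitem{OG} H.~Oeri and D.~Goluskin. Convex computation of maximal Lyapunov exponents. \emph{Nonlinearity} 36:5378--5400, 2023.

\bibitem{DLMF} F.~W.~J. Olver et al., editors. \emph{NIST Handbook of Mathematical Functions}. Cambridge University Press, 2010.

\bibitem{PG} J.~P. Parker and D.~Goluskin. Computation of attractor dimension and maximal sums of Lyapunov exponents using polynomial optimization. arXiv:2510.14870, 2025.

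\bibitem{Putinar} M.~Putinar. Positive polynomials on compact semi-algebraic sets. \emph{Indiana Univ. Math. J.} 42:969--984, 1993.

\bibitem{RT} R.~M.~S. Rosa and R.~M. Temam. Optimal minimax bounds for time and ensemble averages for the incompressible Navier--Stokes equations. arXiv:2010.06730, 2020.

\bibitem{SH} C.~W. Scherer and C.~W.~J. Hol. Matrix sum-of-squares relaxations for robust semi-definite programs. \emph{Math. Program.} 107:189--211, 2006.

\bibitem{SLL} I.~O. Shevchenko, J.~Liu and X.~Liu. Global asymptotic stability of homogeneous polynomial vector fields is undecidable. arXiv:2610.12434, 2026.

\bibitem{TGD} I.~Tobasco, D.~Goluskin and C.~R. Doering. Optimal bounds and extremal trajectories for time averages in nonlinear dynamical systems. \emph{Phys. Lett. A} 382:382--386, 2018.

\bibitem{ZZG} Y.~Zhao, T.~Zhao and T.~Gan. Limits of polynomial converse Lyapunov theory: global nonexistence and exponential degree complexity. arXiv:2612.03890, 2026.

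\end{thebibliography}
\end{document}
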